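\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{disconjecture}[theorem]{(Disproved) Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cay}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Locating the Failure of Log-Concavity]{Locating the Failure of Log-Concavity for Polytopes with the Integer Decomposition Property}
\author{Claude}
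\date{Autonomous unpublished manuscript}


\begin{abstract}
It was conjectured that a lattice polytope with the integer decomposition property (IDP) has a log-concave $h^\ast$-vector and a log-concave Ehrhart function.
Counterexamples were recently found in dimensions seven and nine, respectively.
We determine exactly where these conjectures remain true up to a constant factor.
For either sequence, the $j$-th log-concavity inequality holds up to a constant for all IDP polytopes of dimension $d$ if and only if $j=1$ or $d\leq 2j+1$.
In particular, both conjectures already fail in dimension six, by arbitrarily large factors and for smooth polytopes, and six is the smallest dimension in which the failure can be unbounded.
We also prove the Ehrhart function conjecture in dimension at most four, leaving only dimension five undecided.
Finally, we lower the dimension of a non-unimodal IDP polytope from $40$ to $34$.
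\end{abstract}

\maketitle


\section{Introduction}

A sequence $a_0,a_1,a_2,\ldots$ of nonnegative numbers is \emph{log-concave} if $a_{j-1}a_{j+1}\leq a_j^2$ for every $j\geq 1$.
It is \emph{unimodal} if it weakly increases up to some index and weakly decreases from there on.
A finite log-concave sequence of positive numbers is unimodal.

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope.
Its \emph{Ehrhart function} is $E_P(m):=|mP\cap\Z^d|$, and its \emph{$h^\ast$-polynomial} $h^\ast(P;z)=h_0^\ast+h_1^\ast z+\cdots+h_d^\ast z^d$ is defined by
\[
\sum_{m\geq 0}E_P(m)z^m=\frac{h^\ast(P;z)}{(1-z)^{d+1}}\, .
\]
The coefficients form the \emph{$h^\ast$-vector} of $P$.
They are nonnegative integers \cite{StanleyDecompositions}, and their sum is the normalized volume $\Vol(P)$.
We set $h^\ast_j:=0$ for $j>d$.

\begin{definition}
The polytope $P$ has the \emph{integer decomposition property}, or \emph{is IDP}, if for all $m\geq 1$ each lattice point of $mP$ is a sum of $m$ lattice points of $P$.
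\end{definition}

The Ehrhart ring of an IDP polytope is a standard graded Cohen--Macaulay domain \cite{Hochster}, and Stanley \cite{StanleyLogConcave} conjectured that such rings have log-concave $h$-vectors.
For polytopes this reads as follows.

\begin{disconjecture}[Stanley, \cite{StanleyLogConcave}]
\label{conj:stanley}
If $P$ is IDP, then its $h^\ast$-vector is log-concave.
\end{disconjecture}

Ferroni and Higashitani later proposed a weaker statement.

\begin{disconjecture}[Ferroni, Higashitani, {\cite[Conjecture 1.2]{FerroniHigashitani}}]
\label{conj:fh}
If $P$ is IDP, then the sequence $E_P(0),E_P(1),E_P(2),\ldots$ is log-concave.
\end{disconjecture}

Hofscheier, Kurylenko, and Nill \cite{HKN} disproved Conjecture~\ref{conj:stanley} with a seven-dimensional polytope whose $h^\ast$-vector is $(1,2,3,4,5,3,2,1)$.
Here the violated inequality fails by the factor $10/9$.
Ferroni \cite{Ferroni} then disproved Conjecture~\ref{conj:fh} with a nine-dimensional family in which the factor is unbounded.
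He also found a $40$-dimensional IDP polytope whose $h^\ast$-vector is not unimodal, answering a question of Schepers and Van Langenhoven \cite{SVL}.
To our knowledge, these are the smallest dimensions on record.
In the positive direction, Adiprasito, Papadakis, Petrotou, and Steinmeyer \cite{APP,APPS} proved that the second half of the $h^\ast$-vector of an IDP polytope is weakly decreasing.

This leaves the problem of determining in which dimensions, at which indices, and by how much the two conjectures can fail.
Our main result, Theorem~\ref{thm:main}, solves this problem up to constant factors.
It states that each of the ratios
\begin{equation}
\label{eqn:ratios}
\frac{h^\ast_{j-1}h^\ast_{j+1}}{(h^\ast_j)^2}
\qquad\text{and}\qquad
\frac{E_P(j-1)E_P(j+1)}{E_P(j)^2}
\end{equation}
is bounded on IDP polytopes of dimension $d$ if and only if $j=1$ or $d\leq 2j+1$.
The unbounded examples are members of a family introduced by Ferroni, taken in a different range of parameters.
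The main point in the proof of boundedness is the critical dimension $d=2j+1$.
There the quotient $E_P(j+1)/E_P(j)$ can be arbitrarily large.
We show that this only happens when $P$ projects onto a unimodular $j$-simplex, and we control such polytopes by applying a sumset inequality to two of their faces.

For the exact inequalities, we conclude that Conjecture~\ref{conj:fh} is true for $d\leq 4$ and that both conjectures are false for $d\geq 6$.
We do not decide Conjecture~\ref{conj:fh} for $d=5$, nor Conjecture~\ref{conj:stanley} for $d=4,5$.

The paper is organized as follows.
In Section~\ref{sec:prisms} we recall Ferroni's polytopes and construct our examples.
In Section~\ref{sec:growth} we prove general growth estimates for IDP polytopes, including a comparison of $h^\ast_j$ with $E_P(j)$.
In Section~\ref{sec:critical} we treat the critical dimension and prove the main theorem.
Section~\ref{sec:future} collects the questions that remain.


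\section{Ehrhart Theory for Cayley Sums of Prisms}
\label{sec:prisms}

Throughout, we use the identity
\begin{equation}
\label{eqn:binomial}
E_P(m)=\sum_{i=0}^{m}h_i^\ast\binom{m-i+d}{d}\, .
\end{equation}
We also use the following consequence of Ehrhart--Macdonald reciprocity \cite[Chapter 4]{BeckRobins}.
If $s$ is the degree of $h^\ast(P;z)$, then $(d+1-s)P$ is the first dilate of $P$ with an interior lattice point, and it has exactly $h_s^\ast$ of them.

\subsection{The polytopes $\cay(A)$}

Let $A=(a_{ik})$ be a nonnegative integer matrix with no zero row, with rows indexed by $1,\ldots,n$ and columns indexed by $0,\ldots,c$.
Put $v_0:=0$, let $v_1,\ldots,v_c$ be the standard basis of $\R^c$, and define
\[
\cay(A):=\conv\left(\bigcup_{k=0}^c\ \prod_{i=1}^n[0,a_{ik}]\times\{v_k\}\right)\subset\R^{n+c}\, .
\]
A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis.
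We need the following facts, in which the triangulation comes from work of Haase, Paffenholz, Piechnik, and Santos \cite{HPPS}.

\begin{theorem}[Ferroni, {\cite[Propositions 2.1--2.3 and Theorem 3.1]{Ferroni}}]
\label{thm:ferroni}
The polytope $\cay(A)$ has dimension $n+c$ and has a regular unimodular flag triangulation, so it is IDP.
It is smooth if all entries of $A$ are positive.
Its Ehrhart function is
\[
E_{\cay(A)}(m)=\sum_{b_0+\cdots+b_c=m}\ \prod_{i=1}^n\left(1+\sum_{k=0}^c a_{ik}b_k\right),
\]
where the sum runs over nonnegative integers $b_0,\ldots,b_c$.
\end{theorem}

\begin{example}[A counterexample in dimension six]
\label{ex:six}
Let $P=\cay(A)$ for
\[
A=\left[
\begin{array}{cccc}
\alpha&\beta&0&0\\
\alpha&0&\beta&0\\
\alpha&0&0&\beta
\end{array}
\right].
\]
By Theorem~\ref{thm:ferroni}, $P$ is a six-dimensional IDP polytope with
\begin{align*}
E_P(1)&=(\alpha+1)^3+3(\beta+1),\\
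E_P(2)&=(2\alpha+1)^3+3(\alpha+\beta+1)(\alpha+1)^2+3(2\beta+1)+3(\beta+1)^2.
\end{align*}
Since $P$ projects onto a unimodular tetrahedron, $3P$ has no interior lattice points.
The interior lattice points of $4P$ are those of its fiber over $(1,1,1)$, which is a cube of side length $\alpha+\beta$.
Thus $h^\ast(P;z)$ has degree three and $h_3^\ast=(\alpha+\beta-1)^3$.
For $\alpha=99$ and $\beta=9999$ we obtain $E_P(1)=1030000$, $E_P(2)=610910596$, and
\[
h^\ast(P;z)=1+1029993\,z+603700617\,z^2+10097^3\,z^3\, .
\]
Both $h_1^\ast h_3^\ast$ and $E_P(1)E_P(3)$ exceed $10^{18}$, whereas $(h_2^\ast)^2$ and $E_P(2)^2$ are less than $4\cdot10^{17}$.
So $P$ violates Conjectures~\ref{conj:stanley} and~\ref{conj:fh}.
\end{example}

\subsection{Limits of $h^\ast$-polynomials}

Fix positive integers $\alpha,\beta$ and $c\geq n$.
For a positive integer $t$, let $A_t$ be the matrix with $a_{i0}=t\alpha+1$ and $a_{ii}=t\beta+1$ for $i=1,\ldots,n$, and with all other entries equal to $1$.
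Then $P_t:=\cay(A_t)$ is a smooth IDP polytope of dimension $n+c$.
For $c=n$ these polytopes appear in \cite[Section 4]{Ferroni}.
Define the Eulerian polynomials $\mathcal{A}_\ell(z)$ by
\[
\sum_{b\geq 0}b^\ell z^b=\frac{\mathcal{A}_\ell(z)}{(1-z)^{\ell+1}}\, ,
\]
so that $\mathcal{A}_0=1$, $\mathcal{A}_1=z$, and $\mathcal{A}_2=z+z^2$.

\begin{lemma}
\label{lem:limit}
As $t\to\infty$, the polynomial $t^{-n}h^\ast(P_t;z)$ converges coefficientwise to
\[
g(z)=\sum_{i=0}^n g_iz^i:=\sum_{\ell=0}^n\binom{n}{\ell}\alpha^\ell\beta^{n-\ell}z^{n-\ell}\mathcal{A}_\ell(z)\, .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ferroni}, $t^{-n}E_{P_t}(m)$ converges to
\[
e(m):=\sum_{b_0+\cdots+b_c=m}\ \prod_{i=1}^n(\alpha b_0+\beta b_i)\, .
\]
Each coefficient of $h^\ast(P_t;z)$ is a fixed linear combination of finitely many values of $E_{P_t}$.
Hence $t^{-n}h^\ast(P_t;z)$ converges to $(1-z)^{n+c+1}\sum_m e(m)z^m$.
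Expand the product, and consider a term in which $\alpha b_0$ is chosen from exactly $\ell$ factors.
Summing over each variable $b_k$ separately, we find that this term contributes
\[
\alpha^\ell\beta^{n-\ell}\cdot\frac{\mathcal{A}_\ell(z)}{(1-z)^{\ell+1}}\cdot\left(\frac{z}{(1-z)^2}\right)^{n-\ell}\cdot\frac{1}{(1-z)^{c-n+\ell}}
=\frac{\alpha^\ell\beta^{n-\ell}z^{n-\ell}\mathcal{A}_\ell(z)}{(1-z)^{n+c+1}}
\]
to $\sum_m e(m)z^m$.
There are $\binom{n}{\ell}$ such terms.
\end{proof}

\subsection{Failure of log-concavity and unimodality}

We first use Lemma~\ref{lem:limit} with $\beta$ much larger than $\alpha$.

\begin{prop}
\label{prop:unbounded}
If $j\geq 2$ and $d\geq 2j+2$, then both ratios in \eqref{eqn:ratios} are unbounded on smooth $d$-dimensional polytopes with regular unimodular flag triangulations.
\end{prop}

\begin{proof}
Take $n=j+1$, $c=d-n\geq n$, and $\alpha=1$, and regard each $g_i$ as a polynomial in $\beta$.
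Since $\mathcal{A}_\ell$ is monic of degree $\ell$, we have $g_n=(\beta+1)^n$.
For $\ell\geq1$ the lowest term of $\mathcal{A}_\ell$ is $z$.
Therefore $g_0=0$, and for $1\leq i\leq n-1$ only the summands with $\ell\geq i+1$ contribute to $g_{n-i}$.
As $\beta\to\infty$ this gives
\[
g_{n-i}\sim\binom{n}{i+1}\beta^{n-i-1}\qquad(1\leq i\leq n-1)\, .
\]
Because $n\geq 3$, we conclude that
\[
\frac{g_{j-1}g_{j+1}}{g_j^2}=\frac{g_{n-2}\,g_n}{g_{n-1}^2}\sim\binom{n}{3}\binom{n}{2}^{-2}\beta\longrightarrow\infty\, .
\]
The degrees of $g_1,\ldots,g_n$ in $\beta$ strictly increase.
By \eqref{eqn:binomial}, it follows that $e(m)\sim g_m$ for $1\leq m\leq n$, so $e(j-1)e(j+1)/e(j)^2$ also tends to infinity.
For each fixed $\beta$, these two quotients are the limits as $t\to\infty$ of the ratios \eqref{eqn:ratios} for $P_t$.
\end{proof}

A different choice of parameters improves on the dimension of Ferroni's non-unimodal example.

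\begin{prop}
\label{prop:34}
In every dimension $d\geq 34$ there is a smooth IDP polytope whose $h^\ast$-vector is not unimodal.
\end{prop}

\begin{proof}
For every $\ell\geq 0$, the coefficients of $z^{\ell}$, $z^{\ell-1}$, and $z^{\ell-2}$ in $\mathcal{A}_\ell(z)$ are
\[
1,\qquad 2^\ell-\ell-1,\qquad 3^\ell-(\ell+1)2^\ell+\binom{\ell+1}{2}.
\]
Put $p:=\alpha/(\alpha+\beta)$.
The binomial theorem gives $g_n=(\alpha+\beta)^n$ and
\begin{align*}
g_{n-1}/g_n&=(1+p)^n-1-np,\\
g_{n-2}/g_n&=(1+2p)^n-(1+p)^n-2np(1+p)^{n-1}+np+\binom{n}{2}p^2.
\end{align*}
Take $n=17$, $c=d-17$, $\alpha=10$, and $\beta=131$, so that $p=10/141$.
With error less than $10^{-6}$ in each case,
\[
(1+p)^{16}\approx2.993128,\qquad(1+p)^{17}\approx3.205407,\qquad(1+2p)^{17}\approx9.534874\, .
\]
Substituting yields $g_{16}/g_{17}<0.9998$ and $g_{15}/g_{17}>1.0017$.
By Lemma~\ref{lem:limit}, the polytope $P_t$ satisfies $h^\ast_{15}>h^\ast_{16}<h^\ast_{17}$ for all large $t$.
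\end{proof}


\section{Growth Estimates for IDP Polytopes}
\label{sec:growth}

We now turn to inequalities valid for all IDP polytopes.
Write
\[
H_j:=h^\ast_0+h^\ast_1+\cdots+h^\ast_j\, .
\]
From \eqref{eqn:binomial} we have
\begin{equation}
\label{eqn:sandwich}
h_m^\ast\leq H_m\leq E_P(m)\leq\binom{m+d}{d}H_m\leq\binom{m+d}{d}\Vol(P)\, .
\end{equation}
Two known theorems are used in this section.

\begin{theorem}[Adiprasito, Papadakis, Petrotou, {\cite[Corollary 2.2]{APP}}]
\label{thm:app}
If $P$ is IDP of dimension $d$, then $h^\ast_{i}\geq h^\ast_{i+1}$ for all $i\geq\lfloor (d+1)/2\rfloor$.
\end{theorem}

\begin{theorem}[Pikhurko, \cite{Pikhurko}]
\label{thm:pikhurko}
For each $d$ there is a constant $\gamma_d$ such that every $d$-dimensional lattice polytope $Q$ with exactly $k\geq 1$ interior lattice points satisfies $\Vol(Q)\leq\gamma_dk$.
\end{theorem}

The first of these bounds the growth of $E_P$ beyond half the dimension.

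\begin{lemma}
\label{lem:half}
If $P$ is IDP of dimension $d\leq 2j$, then for all $m\geq0$
\[
E_P(m)\leq(d+1)\binom{m+d}{d}E_P(j)\, .
\]
\end{lemma}

\begin{proof}
We have $\lfloor(d+1)/2\rfloor\leq j$, so Theorem~\ref{thm:app} gives $h_i^\ast\leq h_j^\ast$ for $i>j$.
Hence $\Vol(P)\leq(d+1)H_j$, and the claim follows from \eqref{eqn:sandwich}.
\end{proof}

In order to pass from $E_P$ to the $h^\ast$-vector, we realize the numbers $H_j$ as dimensions of powers of a subspace in a field.
For subspaces $U$ and $W$ of a field extension $L/F$, let $UW$ denote the $F$-span of all products $uw$ with $u\in U$ and $w\in W$, and put $W^0:=F$.

\begin{lemma}
\label{lem:field}
If $P$ is IDP, then there are a field extension $L/F$ and an $F$-subspace $W\subseteq L$ such that $\dim_F W^j=H_j$ for all $j\geq 0$.
\end{lemma}

\begin{proof}
Let $R=\bigoplus_m R_m$ be the Ehrhart ring of $P$ over $\C$.
It is a standard graded Cohen--Macaulay domain of dimension $d+1$.
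So it is a free module over $\C[\theta_0,\ldots,\theta_d]$ for suitable $\theta_i\in R_1$, and it has a homogeneous basis $\mathcal{B}$ containing $h_i^\ast$ elements of degree $i$.
Let $L$ be the fraction field of $R$, let $F:=\C(\theta_1/\theta_0,\ldots,\theta_d/\theta_0)$, and let $W$ be the $F$-span of $R_1/\theta_0$.
Since $R$ is generated by $R_1$, the space $W^j$ is the $F$-span of $R_j/\theta_0^j$.
The elements $f/\theta_0^{\deg f}$ with $f\in\mathcal{B}$ and $\deg f\leq j$ lie in this space and span it.
They are independent over $F$ because $\mathcal{B}$ is independent over $\C(\theta_0,\ldots,\theta_d)$.
\end{proof}

The next lemma is the linear form of Pl\"unnecke's inequality due to Lecouvey \cite{Lecouvey}.
We include the short argument, which follows Petridis \cite{Petridis}.

\begin{lemma}
\label{lem:plunnecke}
Let $U$ and $W$ be nonzero finite-dimensional subspaces of a field extension $L/F$.
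If $\dim UW\leq\lambda\dim U$, then $\dim W^m\leq\lambda^m\dim U$ for all $m\geq 1$.
\end{lemma}

\begin{proof}
Choose a nonzero subspace $X\subseteq U$ that minimizes $\kappa:=\dim XW/\dim X$, and note that $\kappa\leq\lambda$.
We show by induction on $\dim V$ that $\dim XWV\leq\kappa\dim XV$ for every finite-dimensional subspace $V$.
This is clear for $V=0$.
Otherwise write $V=V'\oplus Fv$ with $v\neq0$, and put $Y:=\{x\in X: xv\in XV'\}$.
Then $\dim XV=\dim XV'+\dim X-\dim Y$.
We have $YWv\subseteq XWV'$, and $\dim YW\geq\kappa\dim Y$ by the choice of $X$.
Therefore
\[
\dim XWV\leq\dim XWV'+\dim XW-\dim YW\leq\kappa(\dim XV'+\dim X-\dim Y)=\kappa\dim XV\, .
\]
Taking $V=W^{m-1},\ldots,W,F$ in turn gives $\dim W^m\leq\dim XW^m\leq\kappa^m\dim X\leq\lambda^m\dim U$.
\end{proof}

Haase, Nill, and Payne \cite{HNP} bounded the volume of a lattice polytope in terms of the degree and leading coefficient of its $h^\ast$-polynomial.
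In fixed dimension, Theorem~\ref{thm:pikhurko} gives a linear bound of this kind.
Combining it with Lemma~\ref{lem:plunnecke} shows that $h^\ast_j$ and $E_P(j)$ have the same order of magnitude.

\begin{prop}
\label{prop:compare}
For each $d$ there is a constant $C_d$ such that every $d$-dimensional IDP polytope $P$ satisfies
\[
h_j^\ast\leq E_P(j)\leq C_d\,h_j^\ast\qquad\text{for }1\leq j\leq\deg h^\ast(P;z)\, .
\]
\end{prop}

\begin{proof}
Let $s:=\deg h^\ast(P;z)$.
By \eqref{eqn:sandwich}, it is enough to bound $H_j$ by a multiple of $h^\ast_j$.
If $h_j^\ast\geq H_{j-1}$, then $H_j\leq2h^\ast_j$.
So assume that $\delta:=h_j^\ast/H_{j-1}<1$.
Take $W$ from Lemma~\ref{lem:field}, and apply Lemma~\ref{lem:plunnecke} with $U=W^{j-1}$ and $\lambda=1+\delta$.
We obtain
\[
\Vol(P)=\dim W^d\leq(1+\delta)^dH_{j-1}\leq H_{j-1}+2^dh_j^\ast\, .
\]
As $s\geq j$, this implies $h_s^\ast\leq\Vol(P)-H_{j-1}\leq2^dh_j^\ast$.
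Now Theorem~\ref{thm:pikhurko}, applied to $(d+1-s)P$, gives
\[
H_j\leq\Vol(P)\leq\gamma_dh^\ast_s\leq2^d\gamma_dh_j^\ast\, .\qedhere
\]
\end{proof}

In low dimensions the same tools give an exact statement.

\begin{theorem}
\label{thm:four}
Conjecture~\ref{conj:fh} holds for all IDP polytopes of dimension at most four.
It also holds for every five-dimensional IDP polytope with $H_1H_3\leq H_2^2$.
\end{theorem}

\begin{proof}
The sequence $(E_P(m))_{m\geq0}$ arises from $(H_m)_{m\geq0}$ by taking partial sums $d$ times.
Partial sums of a positive log-concave sequence are log-concave \cite{StanleyLogConcave}, so it suffices to prove $H_{i-1}H_{i+1}\leq H_i^2$ for all $i\geq1$.
For $i=1$, Lemma~\ref{lem:field} gives $H_0H_2=\dim W^2\leq(\dim W)^2=H_1^2$.
For $i\geq\lfloor(d+1)/2\rfloor$, Theorem~\ref{thm:app} gives $H_{i-1}+H_{i+1}\leq2H_i$, and hence $H_{i-1}H_{i+1}\leq H_i^2$.
These cases cover every $i$ when $d\leq4$, and every $i\neq 2$ when $d=5$.
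\end{proof}


\section{The Critical Dimension}
\label{sec:critical}

Lemma~\ref{lem:half} handles the $j$-th inequality for $d\leq 2j$, and Proposition~\ref{prop:unbounded} handles it for $d\geq2j+2$.
In dimension $2j+1$ the conclusion of Lemma~\ref{lem:half} is false.
For instance, the join of $j+1$ segments of length $N$ is IDP, with $E_P(j)$ of order $N^j$ and $E_P(j+1)$ of order $N^{j+1}$.
This join projects onto a unimodular $j$-simplex, and our first goal is to show that every example does.

A lattice polytope is \emph{hollow} if it has no interior lattice points.
A \emph{lattice projection} is an affine map $\R^d\to\R^k$ that sends $\Z^d$ onto $\Z^k$.
We use three further results.

\begin{theorem}[Nill, Ziegler, \cite{NillZiegler}]
\label{thm:nz}
For each $k\geq2$, up to unimodular equivalence only finitely many hollow $k$-dimensional lattice polytopes have no lattice projection onto a hollow lattice polytope of dimension $k-1$.
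\end{theorem}

\begin{theorem}[Bernstein \cite{Bernstein}, McMullen \cite{McMullen}]
\label{thm:bm}
For lattice polytopes $K_1,\ldots,K_n\subset\R^d$, the number $|(m_1K_1+\cdots+m_nK_n)\cap\Z^d|$ is a polynomial in the nonnegative integers $m_1,\ldots,m_n$.
Its total degree is at most $\dim(K_1+\cdots+K_n)$.
\end{theorem}

\begin{theorem}[Ruzsa, \cite{Ruzsa}; see also \cite{Petridis}]
\label{thm:ruzsa}
Finite subsets $X,Y,Z$ of an abelian group satisfy
\[
|X|\,|Y+Z|\leq|X+Y|\,|X+Z|\, .
\]
\end{theorem}

\begin{prop}
\label{prop:dichotomy}
For each $j\geq2$ there is a constant $M_j$ with the following property.
If $P$ is IDP of dimension $2j+1$ and $E_P(j+1)>M_jE_P(j)$, then $P$ has a lattice projection onto a unimodular simplex of dimension $j$.
\end{prop}

\begin{proof}
Put $d:=2j+1$.
If $jP$ is not hollow, then Theorem~\ref{thm:pikhurko} gives $\Vol(P)\leq\gamma_dE_P(j)$.
By \eqref{eqn:sandwich}, the quotient $E_P(j+1)/E_P(j)$ is then bounded in terms of $j$.

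Suppose that $jP$ is hollow.
Let $k\geq1$ be minimal such that there is a lattice projection $\pi:\R^d\to\R^k$ with $\pi(jP)$ hollow; the identity map shows that $k$ exists.
We may take $\pi$ to be linear, and we put $B:=\pi(P)$.
A sum of $k+1$ affinely independent vertices of $B$ is an interior point of $(k+1)B$, so all dilates $mB$ with $m>k$ have interior lattice points.
Hence $k\geq j$.
If $k=j$, then $kB$ is hollow and $h^\ast(B;z)$ has degree zero.
In that case $\Vol(B)=1$, so $B$ is a unimodular $j$-simplex, as desired.

It remains to bound $E_P(j+1)/E_P(j)$ when $k\geq j+1$.
By the minimality of $k$, the polytope $jB$ is one of the finitely many in Theorem~\ref{thm:nz}.
Since $k\leq d$, there is a constant $N_j$ with $|B\cap\Z^k|\leq N_j$.
For $x\in\pi(P\cap\Z^d)$, put
\[
K_x:=\conv\left(P\cap\Z^d\cap\pi^{-1}(x)\right).
\]
Fix such points $x_1,\ldots,x_{j+1}$, with repetitions allowed.
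For $S\subseteq\{1,\ldots,j+1\}$, let $G(S)$ be the number of lattice points in $\sum_{i\in S}K_{x_i}$.
Every $K_x$ is parallel to $\ker\pi$, and
\[
\dim\ker\pi=d-k\leq j\, .
\]
So the polynomial that Theorem~\ref{thm:bm} attaches to $K_{x_1},\ldots,K_{x_{j+1}}$ has total degree at most $j$.
Taking one finite difference in each of its $j+1$ variables therefore gives zero; that is,
\[
\sum_{S\subseteq\{1,\ldots,j+1\}}(-1)^{j+1-|S|}G(S)=0\, .
\]
If $|S|\leq j$, then $\sum_{i\in S}K_{x_i}\subseteq|S|P$, and so $G(S)\leq E_P(|S|)\leq E_P(j)$.
Exactly $2^j$ terms of the alternating sum carry a minus sign.
It follows that $K_{x_1}+\cdots+K_{x_{j+1}}$ contains at most $2^jE_P(j)$ lattice points.
Because $P$ is IDP, each lattice point of $(j+1)P$ lies in a sum of this form.
Thus
\[
E_P(j+1)\leq N_j^{\,j+1}\,2^jE_P(j)\, .\qedhere
\]
\end{proof}

For polytopes with such a projection, we can bound the product $E_P(j-1)E_P(j+1)$ directly.

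\begin{prop}
\label{prop:cayley}
Let $j\geq2$, and let $P$ be an IDP polytope of dimension $2j+1$ with a lattice projection onto a unimodular $j$-simplex.
Then
\[
E_P(j-1)E_P(j+1)\leq\binom{j+1}{2}(j+2)(2j+1)^2\binom{4j}{2j}^2E_P(j)^2\, .
\]
\end{prop}

\begin{proof}
Put $d:=2j+1$, and let $u_0,\ldots,u_j$ be the vertices of the simplex.
Each lattice point of $P$ projects to one of the $u_a$.
Let $F_a$ be the set of points of $P$ that project to the facet opposite $u_a$.
This is a proper face of $P$, so it is IDP and has dimension at most $2j$.
By Lemma~\ref{lem:half},
\begin{equation}
\label{eqn:face}
E_{F_a}(2j)\leq(2j+1)\binom{4j}{2j}E_{F_a}(j)\leq(2j+1)\binom{4j}{2j}E_P(j)\, .
\end{equation}

A lattice point of $(j-1)P$ is a sum of $j-1$ lattice points of $P$.
The images of these points miss at least two vertices $u_a$ and $u_b$, so their sum lies in $(j-1)(F_a\cap F_b)$.
Consequently, we can choose $a\neq b$ such that
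\[
X:=(j-1)(F_a\cap F_b)\cap\Z^d\qquad\text{satisfies}\qquad E_P(j-1)\leq\binom{j+1}{2}|X|\, .
\]
Every lattice point of $P$ lies in $F_a$ or in $F_b$.
Using IDP again, each lattice point of $(j+1)P$ is the sum of a lattice point of $iF_a$ and a lattice point of $(j+1-i)F_b$, for some $0\leq i\leq j+1$.
So we can choose $i$ such that
\[
Y:=iF_a\cap\Z^d\quad\text{and}\quad Z:=(j+1-i)F_b\cap\Z^d\qquad\text{satisfy}\qquad E_P(j+1)\leq(j+2)|Y+Z|\, .
\]
Now $X+Y\subseteq(j-1+i)F_a$ and $X+Z\subseteq(2j-i)F_b$, and both dilation factors are at most $2j$.
Theorem~\ref{thm:ruzsa} gives
\[
|X|\,|Y+Z|\leq|X+Y|\,|X+Z|\leq E_{F_a}(2j)\,E_{F_b}(2j)\, ,
\]
and the proposition follows from \eqref{eqn:face}.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
For positive integers $d$ and $j$, the following are equivalent.
\begin{enumerate}
\item Either $j=1$ or $d\leq2j+1$.
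\item There is a constant $C$ such that $E_P(j-1)E_P(j+1)\leq C\,E_P(j)^2$ for all $d$-dimensional IDP polytopes $P$.
\item There is a constant $C$ such that $h^\ast_{j-1}h^\ast_{j+1}\leq C\,(h_j^\ast)^2$ for all $d$-dimensional IDP polytopes $P$.
\end{enumerate}
The equivalence remains true if \textup{(2)} and \textup{(3)} are restricted to smooth polytopes with regular unimodular flag triangulations.
\end{theorem}

\begin{proof}
We first show that (1) implies (2).
If $j=1$, then IDP gives $E_P(0)E_P(2)\leq E_P(1)^2$.
Let $j\geq 2$.
Since $E_P(j-1)\leq E_P(j)$, any upper bound on $E_P(j+1)/E_P(j)$ serves as a constant in (2).
For $d\leq2j$, Lemma~\ref{lem:half} provides such a bound.
For $d=2j+1$, Proposition~\ref{prop:dichotomy} provides one unless $P$ projects onto a unimodular $j$-simplex, and in that case Proposition~\ref{prop:cayley} applies.

Next, assume (2).
The inequality in (3) is trivial when $h^\ast_{j+1}=0$.
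Otherwise $j<\deg h^\ast(P;z)$, and \eqref{eqn:sandwich} and Proposition~\ref{prop:compare} give
\[
h^\ast_{j-1}h^\ast_{j+1}\leq E_P(j-1)E_P(j+1)\leq C\,E_P(j)^2\leq C\,C_d^2\,(h^\ast_j)^2\, .
\]
So (2) implies (3).

Finally, if (1) fails, then $j\geq2$ and $d\geq2j+2$.
By Proposition~\ref{prop:unbounded}, both (2) and (3) fail, even in their restricted forms.
\end{proof}

\begin{corollary}
Conjectures~\ref{conj:stanley} and~\ref{conj:fh} hold up to an absolute constant factor for IDP polytopes of dimension at most five.
In each dimension $d\geq6$, both fail by arbitrarily large factors.
\end{corollary}

\begin{proof}
For $d\geq 6$, take $j=2$ in Theorem~\ref{thm:main}.
For $d\leq5$, condition (1) holds for every $j$, so we only need a constant that is uniform in $j\geq d$.
In that range $h^\ast_{j+1}=0$.
Moreover, comparing the sums \eqref{eqn:binomial} term by term gives $E_P(j+1)\leq(d+1)E_P(j)$.
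\end{proof}

\begin{remark}
At the index $j=2$, the failure in dimension six has the largest order of magnitude possible in any fixed dimension.
Indeed, Lemma~\ref{lem:plunnecke} with $U=W$ gives $H_1H_3/H_2^2\leq H_2/H_1$ for every IDP polytope.
For the polytopes of Example~\ref{ex:six} with $\beta=\alpha^2$ and $\alpha\to\infty$, we have $H_1\sim\alpha^3$, $H_2\sim6\alpha^4$, and $H_3\sim\alpha^6$.
Both sides of the inequality then grow linearly in $\alpha$.
\end{remark}


\section{Future Directions}
\label{sec:future}

The constant in Theorem~\ref{thm:main}(3) cannot always be taken to be $1$, since the example of \cite{HKN} has $d=7$ and $j=5$.
Determining when it can leads to the following questions.

First, by Theorem~\ref{thm:four} and Example~\ref{ex:six}, the smallest counterexample to Conjecture~\ref{conj:fh} has dimension five or six.
A positive answer to the next question would show that it is six.

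\begin{question}
Does every five-dimensional IDP polytope satisfy $H_1H_3\leq H_2^2$?
More strongly, is the $h^\ast$-vector of every IDP polytope of dimension four or five log-concave?
\end{question}

Second, the constant in Proposition~\ref{prop:cayley} is explicit and exponential in $j$.
In contrast, our constant in Proposition~\ref{prop:dichotomy} comes from Theorems~\ref{thm:pikhurko} and~\ref{thm:nz}, which concern arbitrary lattice polytopes.

\begin{question}
What is the smallest valid constant $M_j$ in Proposition~\ref{prop:dichotomy}?
Is it bounded by a polynomial in $j$?
\end{question}

Third, the corresponding gap for unimodality is much wider.
Stanley \cite[Proposition 3.4]{StanleyDomain} showed that an IDP polytope satisfies $h_1^\ast\leq h_2^\ast$ whenever $\deg h^\ast(P;z)\geq3$.
Together with Theorem~\ref{thm:app}, this gives unimodality in dimension at most six, while Proposition~\ref{prop:34} gives counterexamples from dimension $34$ on.

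\begin{question}
What is the smallest dimension of an IDP polytope whose $h^\ast$-vector is not unimodal?
\end{question}

\end{document}
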